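\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,centering]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{conjFplus}{Conjecture $\mathrm F_+$}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbf A}
\renewcommand{\P}{\mathbf P}
\newcommand{\F}{\mathbf F}
\newcommand{\QZ}{\mathbf Q/\mathbf Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fO}{\mathfrak O}
\newcommand{\fV}{\mathfrak V}
\newcommand{\Fp}{\mathrm F_+}
\newcommand{\HH}{(\mathrm{HH}_1)}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step #1.} \emph{#2}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
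\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cores}{Cores}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Fr}{Fr}

\title{Rational points on fibrations via fibre squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Harpaz, Wei and Wittenberg that reduces the fibration method over the projective line to their Conjecture~$\Fp$. The Brauer--Manin obstruction in the fibres is controlled by applying Harari's formal lemma to a fibre square, with no computation of local invariants. We also prove directly the cases of Conjecture~$\Fp$ behind their two principal applications, to fibrations of small rank and under Schinzel's hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

The rational points of a smooth proper variety $X$ over a number field $k$ lie in the closed subset $X(\A_k)^{\Br(X)}$ of its adelic points introduced by Manin. Colliot-Th\'el\`ene \cite{CT} conjectured that they are dense in it when $X$ is rationally connected. An inductive approach to this conjecture raises the following question.

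\begin{question}\label{q}
Let $f:X\to\P^1_k$ be a dominant morphism with rationally connected geometric generic fibre, where $X$ is smooth, proper and irreducible. Suppose that the conjecture holds for the fibres $X_c$ above the rational points of some Hilbert subset. Does it hold for $X$?
\end{question}

The difficulty grows with the \emph{rank} of $f$, the total degree of the closed points $m$ whose fibre $X_m$ is not split. Harari \cite{H94,H97} settled rank $\leq1$. For fibres satisfying the Hasse principle and weak approximation, further cases were obtained by descent \cite{Sk,CTS00} and under Schinzel's hypothesis \cite{CTSD,CTSSD}. Harpaz and Wittenberg \cite{HW} reduced the general case to a conjecture on certain auxiliary varieties $W$.

Harpaz, Wei and Wittenberg refined that conjecture to one they call $\Fp$. Their main theorem \cite[Theorem~4.1]{HWW} derives the fibration method from it, with exact control of the varieties $W$ involved. Its principal applications are the next two results.

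\begin{thm}[{\cite[Theorem~1.3]{HWW}}]\label{th:rank}
The answer to Question~\ref{q} is yes if $f$ has rank $\leq2$. It is also yes if $f$ has rank $3$ and each non-split fibre $X_m$, except possibly one above a rational point, becomes split over a quadratic extension of $k(m)$.
\end{thm}

\begin{thm}[{\cite[Theorem~1.4]{HWW}}]\label{th:schinzel}
Suppose that each non-split fibre $X_m$ becomes split over an extension of $k(m)$ which is cyclic, or almost abelian and non-abelian. If Schinzel's hypothesis $\HH$ holds for the binary forms defining these points $m$, the answer to Question~\ref{q} is yes.
\end{thm}

Our purpose is to give a simpler proof of the main theorem, with its hypotheses and conclusion unchanged (Theorem~\ref{th:main} below), and then of these two applications. No result of \cite{HWW} is used.

The proof in \cite{HWW} begins with Harari's formal lemma and with descent theory for open varieties. It then builds an adelic point on a fibre place by place. This requires integral models of abelian covers of the bad fibres, the geometric Chebotarev theorem, a formula for local invariants in terms of intersection multiplicities, and a comparison of sums of Frobenius elements. The earlier proofs in \cite[Theorem~9.17]{HW} and \cite{Wei19} construct the point in the same way.

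We observe that the formal lemma, which all of these proofs need anyway, can replace this construction. Let $Z$ be a suitable open subset of $X\times_{\P^1_k}W$, and let $\alpha$ be a Brauer class on the generic fibre of $f$. If $\pr_2^*\alpha-\pr_1^*\alpha$ is ramified on $Z\times_WZ$, the formal lemma lets us change the value of $\alpha$ without moving in $W$. If it is unramified, then $\alpha$ agrees modulo $\Br(Z)$ with a class controlled by Conjecture~$\Fp$, and it is enough to know that $Z(\A_k)\to W(\A_k)$ is open. The descent step reduces to the description of norm groups in class field theory.

Several ideas are inherited. The variety $W$ and its ramified Brauer classes come from \cite{Sk,HW,Wei19,HWW}. Skorobogatov \cite[Theorem~3.3.3]{Sk} showed that $X\times_{\P^1_k}W\to W$ has split fibres, and Wei \cite{Wei19} combined this with Harari's method. Reserving places for a final correction is Harari's idea \cite{H94}. What appears to be new is the use of the fibre square to find these places, and the resulting proof by openness.

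The formal lemma and its relative version are in \S\ref{sec:formal}. We recall $W$ and Conjecture~$\Fp$ in \S\ref{sec:W} and prove the main theorem in \S\ref{sec:main}. The remaining sections concern only the applications. In \S\ref{sec:cases} we prove the cases of Conjecture~$\Fp$ that they need. There an explicit parametrisation replaces the induction by fibrations of \cite[\S6.1]{HWW}, and Hilbert's Theorem~90 replaces the study of unramified Brauer groups of norm tori in \cite[\S2, \S5.3]{HWW}. Theorems~\ref{th:rank} and~\ref{th:schinzel} are deduced in \S\ref{sec:appl}.

\medskip
\emph{Notation and conventions.}
Throughout, $k$ is a number field. A variety is a scheme of finite type over a field. It is \emph{split} if some open subset of it is geometrically integral. Script letters denote models over a ring $\cO_S$ of $S$-integers, and an \emph{integral point} of $V$ at $v$ is a point of $\mathscr V(\cO_v)$. The choice of model matters at only finitely many places. A \emph{box} in $V(\A_k)$ is a product of non-empty open subsets of the $V(k_v)$, almost all equal to $\mathscr V(\cO_v)$. Boxes form a basis of the topology.

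For $\alpha\in\Br(V)$ and $x\in V(\A_k)$, put $\langle x,\alpha\rangle=\sum_v\inv_v\alpha(x_v)$. Each term is locally constant in $x_v$, and almost all terms vanish on integral points, so the sum is locally constant in $x$. If $V$ is smooth and geometrically integral and $V^0$ is a dense open subset, then $V^0(k_v)$ is dense in $V(k_v)$ and $V^0(\A_k)$ is dense in $V(\A_k)$. We use class field theory freely, as well as purity for the Brauer group \cite[\S3.7]{CTS21} and the compatibility of residues with pull-back and corestriction \cite[\S1.1]{CTSD}.

\section{Ramified Brauer classes and adelic points}\label{sec:formal}

\subsection{Three standard facts}

\begin{itemize}
\item[(A)] \emph{Let $V$ be a smooth integral variety over $k$, let $V^0$ be a dense open subset and let $\alpha\in\Br(V^0)\setminus\Br(V)$. For infinitely many $v$, the class $\alpha$ is non-zero at some point of $\mathscr V(\cO_v)\cap V^0(k_v)$.}

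\item[(B)] \emph{A smooth morphism of $k$-varieties with split fibres is open on $k_v$-points for all $v$, and surjective on integral points for almost all $v$.}

\item[(C)] \emph{Let $H\subseteq\P^1_k$ be a Hilbert subset, $U\subseteq\P^1_k$ a dense open subset and $S$ a finite set of places. There are finitely many places $v\notin S$, and a non-empty open subset of $\mathscr U(\cO_v)$ for each, such that any $c\in\P^1(k)$ lying in all of these subsets belongs to $H$.}
\end{itemize}

Fact (A) is the theorem of Harari that underlies the formal lemma \cite[Th\'eor\`eme~2.1.1]{H94}; see also \cite[\S1]{CT}. Fact (B) follows from the implicit function theorem, Hensel's lemma and the Lang--Weil bounds \cite{LW}. To apply the latter, stratify the base so that over each stratum there is an open subset with geometrically integral fibres. Fact (C) is the local form of Hilbert's irreducibility theorem. Indeed, all but finitely many rational points outside $H$ lift to one of finitely many geometrically integral covers of degree $\geq2$, and for infinitely many $v$ such a cover misses a positive proportion of $\P^1(\F_v)$ \cite[\S3.3, Theorem~3.6.2]{Se}.

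\subsection{The formal lemma}

Let $V$ be a smooth geometrically integral variety over $k$ and $V^0$ a dense open subset. Let $G$ be a finite abelian group with a homomorphism to $\Br(V^0)$, and let $G_0$ be the inverse image of $\Br(V)$. A point $x_v\in V^0(k_v)$ defines a character $\ev(x_v):\alpha\mapsto\inv_v\alpha(x_v)$ of $G$. We write $G_0^\perp$ for the group of characters of $G$ that vanish on $G_0$. Harari's argument \cite[Corollaire~2.6.1]{H94} gives the following.

\begin{lem}\label{lem:formal}
Let $\psi\in G_0^\perp$ and let $S$ be a finite set of places. There are a finite set $T$ of places, disjoint from $S$, and points $x_v\in\mathscr V(\cO_v)\cap V^0(k_v)$ for $v\in T$, such that $\psi=\sum_{v\in T}\ev(x_v)$.
\end{lem}

\begin{proof}
Let $J$ be the set of characters that arise from such points at infinitely many places. By (A) and the finiteness of $G$, an element of $G$ killed by $J$ lies in $G_0$. So $\psi$ belongs to the finite group generated by $J$, and is therefore a sum of elements of $J$. Realise the summands at distinct places outside $S$.
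\end{proof}

\begin{cor}\label{cor:formal}
The set $V^0(\A_k)^G$ is dense in $V(\A_k)^{G_0}$.
\end{cor}

\begin{proof}
A box that meets $V(\A_k)^{G_0}$ contains some $x\in V^0(\A_k)^{G_0}$. Choose $S$ outside which its factors are $\mathscr V(\cO_v)$ and $\ev(x_v)=0$. Apply the lemma to $\psi=-\langle x,\cdot\rangle$, and substitute the resulting points for the components of $x$ at $T$.
\end{proof}

\subsection{A relative version}

Let $g:Z\to W$ be a smooth morphism of smooth geometrically integral varieties over $k$, with split fibres and geometrically integral generic fibre. Then $Z\times_WZ$ is smooth and geometrically integral too. Let $W^0\subseteq W$ be a dense open subset, let $Z^0=g^{-1}(W^0)$, and let $A$ be a finite abelian group with a homomorphism to $\Br(Z^0)$. Put
\begin{equation}\label{eq:A0}
A_0=\{\alpha\in A:\ \pr_2^*\alpha-\pr_1^*\alpha\in\Br(Z\times_WZ)\}.
\end{equation}

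\begin{prop}\label{prop:square}
Let $\fN\subseteq Z(\A_k)$ be a non-empty open subset. There is a box $\fV\subseteq W(\A_k)$ such that, for every $z\in\fV\cap W^0(\A_k)$, the set of characters
\[
\{\langle y,\cdot\rangle:\ y\in\fN,\ g(y)=z\}\subseteq\Hom(A,\QZ)
\]
contains a coset of $A_0^\perp$.
\end{prop}

\begin{proof}
We may assume that $\fN=\prod\fN_v$ is a box. Apply Lemma~\ref{lem:formal} to $Z\times_WZ$ and to the homomorphism $\pr_2^*-\pr_1^*$ on $A$. For each $\psi\in A_0^\perp$ it gives a finite set $T_\psi$ and, for $v\in T_\psi$, two integral points $y_v,y'_v$ of $Z$ above the same point of $W^0(k_v)$, with
\[
\psi=\sum_{v\in T_\psi}\big(\ev(y'_v)-\ev(y_v)\big).
\]
We take the $T_\psi$ pairwise disjoint, and made up of places where $\fN_v=\mathscr Z(\cO_v)$. Let $T$ be their union.

For $v\in T$, choose open neighbourhoods $\fO_v,\fO'_v\subseteq\fN_v\cap Z^0(k_v)$ of $y_v,y'_v$ on which $\ev$ is constant, and put $\fV_v=g(\fO_v)\cap g(\fO'_v)$. For $v\notin T$, put $\fV_v=g(\fN_v)$. By (B), $\fV=\prod\fV_v$ is a box.

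Any $z\in\fV\cap W^0(\A_k)$ has a lift $y\in\fN$ whose components at $v\in T$ lie in $\fO_v$. Replacing the components at $v\in T_\psi$ by lifts of $z_v$ in $\fO'_v$ adds $\psi$ to $\langle y,\cdot\rangle$.
\end{proof}

\section{The auxiliary variety and Conjecture $\Fp$}\label{sec:W}

\subsection{Definition and geometry}

Let $M$ be a finite set of closed points of $\A^1_k=\Spec k[t]$, and let $U=\P^1_k\setminus M$. For $m\in M$, let $a_m\in k(m)$ be the value of $t$. Fix $b_m\in k(m)^*$, a finite extension $L_m/k(m)$ and a finite abelian extension $K_m/L_m$.

Over $\bar k$, a point $z_m$ of $R_{L_m/k}\A^1$ has one coordinate $z_\sigma$ for each $k$-embedding $\sigma:L_m\to\bar k$. Let $F_m$ be the closed subset where at least two of them vanish. Define
\[
W\subseteq(\A^2_k\setminus\{0\})\times\prod_{m\in M}(R_{L_m/k}\A^1\setminus F_m)
\]
by the equations $N_{L_m/k(m)}(z_m)=b_m(\lambda-a_m\mu)$. Over $\bar k$ they read
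\begin{equation}\label{eq:W}
\prod_{\sigma|\tau}z_\sigma=\tau(b_m)\big(\lambda-\tau(a_m)\mu\big)\qquad(m\in M,\ \tau:k(m)\to\bar k).
\end{equation}
Let $p:W\to\P^1_k$ be the map $[\lambda:\mu]$, and let $W^0=p^{-1}(U)$. The $z_m$ are invertible on $W^0$, so each character $\chi$ of $\Gal(K_m/L_m)$ defines a class
\[
\beta_{m,\chi}=\Cores_{L_m/k}(z_m,\chi)\in\Br(W^0).
\]
Let $B$ be the group generated by these classes.

\begin{lem}\label{lem:W}
The maps $W\to\A^2_k\setminus\{0\}$ and $p$ are smooth, and the fibres of $p$ over $U$ are geometrically integral. For $m\in M$, the fibre $W_m$ is a geometrically integral variety over $L_m$. The class $\beta_{m,\chi}$ has residue $\chi$ along $W_m$ and is unramified elsewhere on $W$.
\end{lem}

\begin{proof}
A product of coordinates is a smooth function wherever at most one factor vanishes. This gives smoothness. By \eqref{eq:W}, the geometric fibres over $U$ are isomorphic to tori, and $W_m\otimes_k\bar k$ is the disjoint union of the reduced divisors $z_\sigma=0$, each isomorphic to a torus. The Galois group permutes these divisors as it permutes the embeddings $\sigma$ of $L_m$. This gives the second assertion.

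It also shows that the divisor of $z_m$ on $W\otimes_kL_m$ is the graph of $W_m\to\Spec L_m$. The class $(z_m,\chi)$ ramifies only there, with residue $\chi$. The graph maps isomorphically onto $W_m$, so the last assertion follows by corestriction.
\end{proof}

\subsection{The conjecture}

The following statement \cite[\S3.6]{HWW} depends on the parameter $(M,(L_m),(b_m),(K_m))$.

\begin{conjFplus}
Every box in $W(\A_k)$ meets $W_c(\A_k)^B$ for some $c\in U(k)$.
\end{conjFplus}

If $z\in W^0(\A_k)$, then $z_m$ is an id\`ele of $L_m$. Let $\rho_m$ denote the Artin map to $\Gal(K_m/L_m)$. Then $\langle z,\beta_{m,\chi}\rangle=\chi(\rho_m(z_m))$, so
\begin{equation}\label{eq:artin}
z\in W^0(\A_k)^B\iff\rho_m(z_m)=0\text{ for all }m\in M.
\end{equation}

\section{The fibration theorem}\label{sec:main}

\begin{thm}[{\cite[Theorem~4.1]{HWW}}]\label{th:main}
Let $f:X\to\P^1_k$ be a morphism with geometrically irreducible generic fibre, where $X$ is a smooth irreducible variety. Let $U\subseteq\P^1_k$ be an open subset containing $\infty$, above which all fibres are split, and put $M=\P^1_k\setminus U$. Fix a finite subgroup $A\subseteq\Br(f^{-1}(U))$ and a Hilbert subset $H\subseteq\P^1_k$. For each $m\in M$, fix:
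\begin{itemize}
\item an irreducible component $Y_m$ of $X_m$ of multiplicity $1$, and a finite abelian extension $E_m$ of $k(Y_m)$ that kills the residues of $A$ along $Y_m$; write $L^0_m$ and $K^0_m$ for the algebraic closures of $k(m)$ in $k(Y_m)$ and in $E_m$;
\item a finite extension $L_m/L_m^0$, and a finite abelian extension $K_m/L_m$ into which $K^0_m$ embeds over $L^0_m$.
\end{itemize}
If Conjecture~$\Fp$ holds for $(M,(L_m),(b_m),(K_m))$ for every $(b_m)\in\prod_m k(m)^*$, then
\[
\bigcup_{c\in U(k)\cap H}X_c(\A_k)^A\quad\text{is dense in}\quad X(\A_k)^{(A+f^*\Br(k(t)))\cap\Br(X)}.
\]
\end{thm}

\begin{proof}
The first set is contained in the second. Indeed, if $\alpha\in A$ and $\alpha+f^*\gamma\in\Br(X)$, then $\gamma\in\Br(U)$ since the fibres over $U$ are split, so $f^*\gamma$ is constant on $X_c$. Let $\fO\subseteq X(\A_k)$ be an open subset that meets the second set. We must show that it meets the first.

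Let $X'$ be the smooth locus of $f$, with the components of $X_m$ other than $Y_m$ removed for each $m\in M$. Its fibres over $U$ are still split. Its fibre over $m$, which we again call $Y_m$, is a smooth geometrically integral variety over $L_m^0$.

\step{1}{Choice of the $b_m$.}
Let $X^0=X'\cap f^{-1}(U\setminus\{\infty\})$. Let $G\subseteq\Br(X^0)$ be the finite group generated by $A$ and the classes $f^*\Cores_{k(m)/k}(t-a_m,\chi)$, where $m\in M$ and $\chi\in H^1(k(m),\QZ)$ vanishes over $K_m$. Corollary~\ref{cor:formal} gives a point $x'\in\fO\cap X^0(\A_k)^G$. Put $t'=f(x')\in\A_k$.

The id\`ele $t'-a_m$ of $k(m)$ is killed by all these characters $\chi$. By Artin reciprocity and the norm limitation theorem,
\[
b_m(t'-a_m)=N_{K_m/k(m)}(e_m)
\]
for some $b_m\in k(m)^*$ and some id\`ele $e_m$ of $K_m$. Form $W$ and $B$ with these $b_m$. Then $z'=(t',1,(N_{K_m/L_m}e_m)_m)$ is a point of $W^0(\A_k)$ above $t'$. It is orthogonal to $B$ by \eqref{eq:artin}.

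\step{2}{The fibre product.}
The fibre of $X'\times_{\P^1_k}W$ over $m\in M$ contains the integral variety $Z_m=Y_m\times_{L^0_m}W_m$ as a connected component. Remove the other components, for each $m$, and call the result $Z$. Both projections $Z\to X'$ and $g:Z\to W$ are smooth. The fibres of $g$ are base changes of fibres of $X'$ over $U$, or of the $L^0_m$-varieties $Y_m$. So they are split, and the generic one is geometrically integral. Define $A_0\subseteq A$ by \eqref{eq:A0}. Omitting pull-backs from the notation, we claim that
\begin{equation}\label{eq:claim}
\text{for each $\alpha\in A_0$ there is $\beta_\alpha\in B$ with $\alpha-\beta_\alpha\in\Br(Z)$.}
\end{equation}

Let $r$ be the residue of $\alpha$ along $Y_m$. As $\alpha\in A_0$, the two pull-backs of $r$ to $Y_m\times_{L^0_m}Y_m\times_{L^0_m}W_m$ agree. Pass to an algebraic closure of $L^0_m$ and restrict to a general slice $\{y\}\times Y_m\times\{w\}$. One pull-back becomes $0$ and the other becomes $r$. Thus $r$ is geometrically trivial, that is, $r\in H^1(L^0_m,\QZ)$.

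The cyclic extension of $L^0_m$ defined by $r$ embeds in $E_m$, hence in $K^0_m$, hence in $K_m$. So $r$ restricts over $L_m$ to a character $\chi_m$ of $\Gal(K_m/L_m)$. Put $\beta_\alpha=\sum_m\beta_{m,\chi_m}$. By Lemma~\ref{lem:W}, $\alpha-\beta_\alpha$ has no residue along any $Z_m$, and purity gives \eqref{eq:claim}.

\step{3}{Application of Conjecture~$\Fp$.}
By \eqref{eq:claim}, the set
\[
\fN=\{y=(x,z)\in Z(\A_k):\ x\in\fO,\ \langle y,\alpha-\beta_\alpha\rangle=0\text{ for all }\alpha\in A_0\}
\]
is open. It contains $(x',z')$. Let $\fV$ be the box given by Proposition~\ref{prop:square}. By (B) for $W^0\to U$, we have $p(\fV_v)\supseteq\mathscr U(\cO_v)$ for almost all $v$. By (C) we may therefore shrink $\fV$ so that all rational points of $p(\fV)$ lie in $H$.

Conjecture~$\Fp$ now gives $c\in U(k)\cap H$ and $z\in\fV\cap W_c(\A_k)^B$. Every $y\in\fN$ above $z$ satisfies
\[
\langle y,\alpha\rangle=\langle z,\beta_\alpha\rangle=0\qquad(\alpha\in A_0).
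\]
So the coset in Proposition~\ref{prop:square} is $A_0^\perp$ itself, which contains $0$. Hence some $(x,z)\in\fN$ is orthogonal to all of $A$, and then $x\in\fO\cap X_c(\A_k)^A$.
\end{proof}

\section{Cases of Conjecture $\Fp$}\label{sec:cases}

We keep the notation of \S\ref{sec:W}. Put $M'=\{m\in M:L_m\neq k(m)\}$ and $P_m=N_{k(m)/k}(\lambda-a_m\mu)$. The conditions defining $W$ also define a model $\mathscr W$.

\begin{lem}\label{lem:int}
The following holds for almost all $v$. Let $\lambda,\mu\in\cO_v$ be coprime, with $[\lambda:\mu]\in U(k_v)$. There is at most one pair $(m,w)$, with $w$ a place of $k(m)$ above $v$, such that $w(\lambda-a_m\mu)>0$. If there is none, then $(\lambda,\mu)$ lifts to $\mathscr W(\cO_v)$. If there is one, and $u$ is a place of $L_m$ of degree $1$ over $w$, then $(\lambda,\mu)$ has a lift to $\mathscr W(\cO_v)$ in which all components of all the $z_{m'}$ are units, except that of $z_m$ at $u$.
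\end{lem}

\begin{proof}
Take $v$ such that the $a_m$ are integral, the $b_m$ are units, the $L_m/k$ are unramified and $\prod P_m$ is separable modulo $v$. The last condition gives uniqueness. Above $w$, let $z_m$ be $b_m(\lambda-a_m\mu)$ at $u$ and $1$ at the other places. Everywhere else, use that units are norms of units in unramified extensions. At most one $z_\sigma$ then vanishes modulo $v$.
\end{proof}

\subsection{By strong approximation}

A variety satisfies \emph{strong approximation off $v_0$} if its rational points are dense in its adelic points with the $v_0$-component omitted. We use one known case \cite[Proposition~3.6]{CX}, \cite[Lemma~1.8]{HW}.
\begin{itemize}
\item[(D)] \emph{The complement of a closed subset of codimension $\geq2$ in $\A^n_k$ satisfies strong approximation off any place.}
\end{itemize}

The next proposition is the case of \cite[Lemma~6.3]{HWW} that the applications need. We start from weak approximation and repair the bad places one at a time, moving along images of affine spaces. These affine spaces cover toric subvarieties, as in \cite{CX,Wei21}. A similar passage from weak to strong approximation, along rational curves, appears in \cite[Lemma~3.1]{Zh}.

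\begin{prop}\label{prop:SA}
Let $L$ be an \'etale $k$-algebra of degree $d\geq1$ and $q$ a non-degenerate quadratic form in four variables. Let $V\subset R_{L/k}\A^1\times\A^4_k$ be the hypersurface $N_{L/k}(z)=q(x)$. Any smooth open subset $V'\subseteq V$ whose complement $\Delta$ has codimension $\geq2$ satisfies strong approximation off any finite place $v_0$.
\end{prop}

\begin{proof}
Let $V^0\subset V$ be defined by $q(x)\neq0$, and write $x\cdot y$ for the symmetric bilinear form with $x\cdot x=q(x)$. Over a field $\kappa\supseteq k$, take $P=(z,x)\in V^0(\kappa)$ and $\xi\in x^\perp$. Put $F=\kappa[\theta]/(\theta^2+q(\xi)/q(x))$, and let $\iota:F\to\kappa^4$ be the linear map with $\iota(1)=x$ and $\iota(\theta)=\xi$. Then $q\circ\iota=q(x)N_{F/\kappa}$. By transitivity of norms,
\[
\varphi_{P,\xi}(w)=\big(z\,N_{L\otimes F/L\otimes\kappa}(w),\ \iota(N_{L\otimes F/F}(w))\big),\qquad w=w_0+w_1\theta\in L\otimes_kF,
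\]
defines a morphism $\A^{2d}_\kappa\to V$ that sends $1$ to $P$. It is regular in $(P,\xi,w_0,w_1)$ jointly.

For invertible $w$, call the passage from $P$ to $\varphi_{P,\xi}(w)$ a \emph{move}. A move is undone by the move with vector $\iota(\theta N_{L\otimes F/F}(w))$, which has the same algebra $F$, and with element $w^{-1}$.

\step{1}{For almost all $v$, any two points of $V^0(k_v)$ are joined by a chain of moves.}
For almost all $v$, we have $q\simeq\langle1,-1,1,a\rangle$ over $k_v$ for some $a$. By Witt cancellation, $x^\perp$ contains $\xi$ with $q(\xi)=-q(x)$. Then $F\simeq k_v\times k_v$, so one move makes $z=1$.

It remains to join $(1,x)$ to $(1,y)$. Passing through a third point, we may assume that $y\neq\pm x$. If $\xi\in x^\perp$ is isotropic, the move with $w=1+\theta/d$ takes $(1,x)$ to $(1,x+\xi)$. The space $y^\perp\simeq\langle1,-1,a\rangle$ is spanned by isotropic vectors, so it contains $e$ with $q(e)=0$ and $x\cdot(y+e)=1$. Then $y+e-x$ is isotropic and orthogonal to $x$. Hence $(1,x)$ and $(1,y)$ both move to $(1,y+e)$.

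\step{2}{If $P\in(V'\cap V^0)(k)$ and $\xi\in x^\perp$ is general, then $\varphi_{P,\xi}^{-1}(\Delta)$ has codimension $\geq2$.}
We have $\dim\Delta\leq d+1$. Consider the points $(z',x')\in\Delta$ with $x'$ in the plane spanned by $x$ and $\xi$. Those with $x'$ not proportional to $x$ form a general fibre of a map to $\P^2$. The others form a closed subset, missing $P$, of the irreducible $d$-dimensional variety $N_{L/k}(z')=s^2q(x)$. Both sets therefore have dimension $\leq d-1$.

In suitable linear coordinates over $\bar k$, the map $\varphi_{P,\xi}$ is
\[
(u_i,u'_i)_{1\leq i\leq d}\longmapsto\Big((u_iu'_i)_i,\ \prod u_i,\ \prod u'_i\Big).
\]
Away from the codimension $2$ locus where two coordinates vanish, its fibres have dimension $d-1$. So $\dim\varphi_{P,\xi}^{-1}(\Delta)\leq2d-2$.

\step{3}{Approximation.}
Fix a box $\prod_{v\neq v_0}\fV_v$ for $V'$. Let $S\not\ni v_0$ be a finite set containing the archimedean places, such that Step~1 applies and $\fV_v=\mathscr V'(\cO_v)$ for $v\notin S\cup\{v_0\}$. Pick $(z_v,x_v)\in\fV_v\cap V^0(k_v)$ for $v\in S$, and $z\in L^*$ close to the $z_v$. The quadric $q(x)=N_{L/k}(z)$ has points near the $x_v$. It has points at all finite places because $q$ has rank $4$. The Hasse principle and weak approximation for quadrics give $P\in(V'\cap V^0)(k)$ lying in $\fV_v$ for $v\in S$.

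The set $\Sigma$ of places $v\neq v_0$ with $P\notin\fV_v$ is finite and disjoint from $S$. By induction it suffices to remove one place $v$ from it. Let $R\ni P$ be the set of points of $(V'\cap V^0)(k)$ that lie in $\fV_{v'}$ for all $v'\notin\Sigma\cup\{v_0\}$. Let $\bar R$ be its closure in $V^0(k_v)$.

We claim that $\bar R$ is stable under moves. By continuity, it is enough to show that $\varphi_{Q,\xi}(w)\in\bar R$ when $Q\in R$, the vector $\xi$ is rational and general, and $w$ is an invertible $k_v$-point of $\varphi_{Q,\xi}^{-1}(V')$. Consider the adelic point of $\varphi_{Q,\xi}^{-1}(V')$ equal to $w$ at $v$ and to $1$ elsewhere. By Step~2 and (D), rational points approximate it off $v_0$. The images of close enough approximations lie in $R$ and tend to $\varphi_{Q,\xi}(w)$ at $v$. This proves the claim.

By Step~1, $\bar R=V^0(k_v)$. Hence $R$ meets $\fV_v$, as required.
\end{proof}

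The deduction of Conjecture~$\Fp$ from strong approximation follows \cite[\S6.1]{HWW}.

\begin{cor}\label{cor:rank}
Let $n=\sum_{m\in M'}[k(m):k]$. Conjecture~$\Fp$ holds if $n\leq2$. It also holds if $n=3$ and $[L_m:k(m)]=2$ for all $m\in M'$, except possibly for one rational point $m_0$.
\end{cor}

\begin{proof}
Eliminate from \eqref{eq:W} the $z_m$ with $m\notin M'$, and then as many of $\lambda,\mu$ as possible. If $n\leq2$, this presents $W$ as in (D).

If $n=3$, it presents $W$ as an open subset of a hypersurface in $\prod_{m\in M'}R_{L_m/k}\A^1$, with geometric equation $\sum_\tau c_\tau\prod_{\sigma|\tau}z_\sigma=0$. There are three terms, and all $c_\tau$ are non-zero. The complement of $W$ is the locus where two coordinates vanish. It has codimension $2$, since setting two coordinates to zero never kills all three terms. If there is an exceptional point $m_0$, the equation has the form $N(z_{m_0})=q(x)$, with $q$ non-degenerate in the other four variables. Otherwise it is a non-degenerate quadratic form in six variables, and can be written as $x_5^2-ax_6^2=q(x_1,\dots,x_4)$. Proposition~\ref{prop:SA} applies in both cases.

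Thus $W$ satisfies strong approximation off any finite place. Given a box $\fV$, shrink one factor so that it lies in $W^0$. Choose another place $v_0$ that splits completely in every $K_m$, satisfies Lemma~\ref{lem:int} and has $\fV_{v_0}=\mathscr W(\cO_{v_0})$. Take $z\in W(k)$ lying in $\fV_v$ for $v\neq v_0$, and put $c=p(z)\in U(k)$. By reciprocity, $z\in W_c(\A_k)^B$. Lemma~\ref{lem:int} lets us replace its $v_0$-component by an integral point above $c$. Orthogonality is preserved, because $B$ vanishes over $k_{v_0}$.
\end{proof}

\subsection{Under Schinzel's hypothesis}

We use hypothesis $\HH$ of \cite[\S9.2.1]{HW}, for a finite family of irreducible binary forms $P_i$ over $k$, in the following form.

\begin{quote}
For every sufficiently large finite set $S$ of places and all non-zero pairs $(\lambda_v,\mu_v)\in k_v^2$, $v\in S$, there are $\lambda,\mu\in\cO_S$ such that each $P_i(\lambda,\mu)$ is a unit or a prime element of $\cO_S$, and $\nu_v\cdot(\lambda,\mu)$ is arbitrarily close to $(\lambda_v,\mu_v)$ for $v\in S$. Here $\nu_v=1$ if $v$ is finite, and $\nu_v$ is some element of the identity component of $k_v^*$ if $v$ is archimedean.
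\end{quote}

This statement is invariant under linear changes of variables and under scaling of the forms.

An extension $L/\kappa$ is \emph{almost abelian and non-abelian} if it has prime degree $\ell$ and its Galois closure $\tilde L$ has group $\F_\ell\rtimes\Gamma$, with $1\neq\Gamma\subseteq\F_\ell^*$ and $L=\tilde L^\Gamma$ \cite[Definition~9.4]{HW}. An affine transformation of $\F_\ell$ that is not a translation has a fixed point. Hence:
\begin{itemize}
\item[$(*)$] if a place of $\kappa$ is unramified in $\tilde L$ and its Frobenius has non-trivial image in $\Gamma$, then $L$ has a place of degree $1$ over it.
\end{itemize}

Assume from now on that each $L_m/k(m)$ is cyclic, or almost abelian and non-abelian. Let $D_m\subseteq\Gal(K_m/L_m)$ be the image under $\rho_m$ of the id\`ele classes of $L_m$ whose norm to $k(m)$ is trivial.

\begin{lem}\label{lem:90}
Let $\delta\in D_m$. For infinitely many places $w$ of $k(m)$, there are places $u,u'$ of $L_m$ above $w$, both of degree $1$ over $k$, with $\delta=\Fr_u-\Fr_{u'}$.
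\end{lem}

\begin{proof}
Write $L=L_m$, with Galois closure $\tilde L$ over $k(m)$. Let $s$ generate $\Gal(L/k(m))$ in the cyclic case, and $\F_\ell$ otherwise. Let $R$ be the group of id\`ele classes $N_{\tilde L/L}(y/sy)$, with $y$ an id\`ele class of $\tilde L$. We claim that $R$ contains every id\`ele class $x$ of $L$ with trivial norm.

In the cyclic case this is Hilbert's Theorem~90 for id\`ele classes. In the other case $\prod_is^ix=1$, so the same theorem gives $x=y/sy$ over $\tilde L$. Hence $x^{|\Gamma|}=N_{\tilde L/L}(x)\in R$. Moreover, each $x/s^ix$ has the form $y/sy$, so
\[
x^\ell=\prod_{i\in\F_\ell^*}x/s^ix=\prod_{i\in\F_\ell^*/\Gamma}N_{\tilde L/L}(x/s^ix)\in R.
\]
As $\ell$ and $|\Gamma|$ are coprime, the claim follows.

Thus $\delta=\rho_m(N_{\tilde L/L}(y/sy))$ for some $y$, which matters only modulo an open subgroup of finite index. By Chebotarev's theorem we may take for $y$ a uniformiser at any one of infinitely many places $\tilde u$ of $\tilde L$ of degree $1$ over $k$. Let $u$ and $u'$ lie below $\tilde u$ and $s\tilde u$.
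\end{proof}

In the next proof, the local points are found as in \cite[Theorem~9.6]{HW}. The idea of exchanging $u$ for $u'$ comes from \cite[\S3]{Wei19} and \cite[\S5.3]{HWW}. Lemma~\ref{lem:90} shows directly that one exchange for each $m$ is enough.

\begin{prop}\label{prop:schinzel}
If $\HH$ holds for $(P_m)_{m\in M'}$, then Conjecture~$\Fp$ holds.
\end{prop}

\begin{proof}
By Corollary~\ref{cor:rank} we may assume that $M'\neq\varnothing$. Fix a box $\fV$. Choose $S$ containing the archimedean places and large enough for $\HH$. We also require, for $v\notin S$, that $\fV_v=\mathscr W(\cO_v)$, that the $K_m/k$ be unramified, and that the conditions in the proof of Lemma~\ref{lem:int} hold. For $v\in S$, pick $z_v\in\fV_v\cap W^0(k_v)$, with first coordinates $(\lambda_v,\mu_v)$.

\step{1}{Auxiliary places.}
Let $u$ be a place of $L_m$ of degree $1$ over some $v\notin S$. To \emph{mark} $u$ is to add $v$ to $S$, with the following point $z_v\in\fV_v$. Take $\mu_v=1$ and $\lambda_v\in\cO_v$ such that $\lambda_v-a_m$ is a uniformiser at $u$, and let $z_v$ be the lift attached to $u$ by Lemma~\ref{lem:int}.

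For each $m\in M'$ and each $\delta\in D_m$ in turn, choose a pair $u_{m,\delta},u'_{m,\delta}$ as in Lemma~\ref{lem:90}, above a place outside $S$, and mark $u_{m,\delta}$.

Next, for each $m$ with $L_m/k(m)$ non-abelian, let $\gamma_m\in\Gamma$ be the product of the local Artin symbols of the $b_m(\lambda_v-a_m\mu_v)$ at the places of $k(m)$ above $S$. If $\gamma_m$ is trivial, choose a further place of $k(m)$, of degree $1$ over $k$, with non-trivial Frobenius in $\Gamma$. Mark a place above it given by $(*)$. This makes $\gamma_m$ non-trivial and leaves the other $\gamma_{m'}$ unchanged.

Finally, $\cO_S$ is closed and discrete in $\prod_{v\in S}k_v$. After moving the $z_v$ slightly, we may assume that $(\mu_v/(\lambda_v-a_m\mu_v))_{v\in S}\notin\cO_S$ for each rational point $m\in M'$.

\step{2}{An adelic point in a fibre.}
Let $(\lambda,\mu)$ be given by $\HH$, and put $c=[\lambda:\mu]\in U(k)$. The elements $\lambda,\mu$ are coprime in $\cO_S$. Indeed, for $m\in M'$, a common prime ideal divisor would force $P_m$ to be linear and $\lambda-a_m\mu$ to generate that ideal. Then $\mu/(\lambda-a_m\mu)\in\cO_S$, which we have excluded. For $v\in S$, smoothness lets us lift $\nu_v\cdot(\lambda,\mu)$ to a point $z'_v\in\fV_v$ close to $z_v$.

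For $m\in M'$, the element $b_m(\lambda-a_m\mu)$ is a unit outside $S$, except possibly at one place $w$, where it is a uniformiser. We check that $L_m$ has a place of degree $1$ over $w$. In the cyclic case the element is a local norm at all other places, so $w$ splits by reciprocity. In the other case reciprocity shows that the Frobenius of $w$ in $\Gamma$ is $\gamma_m^{-1}$, and $(*)$ applies. For $m\notin M'$ there is nothing to check. By Lemma~\ref{lem:int}, $(\lambda,\mu)$ lifts to an integral point $z'_v$ for every $v\notin S$. We obtain $z'\in\fV\cap W_c(\A_k)$.

\step{3}{Correction.}
The id\`ele $z'_m$ has norm $\nu\,b_m(\lambda-a_m\mu)$, where $\nu=(\nu_v)$ lies in the identity component of the archimedean id\`eles. In that component $\nu$ has an $[L_m:k(m)]$-th root, which $\rho_m$ kills. Dividing $z'_m$ by this root shows that $\delta=\rho_m(z'_m)$ lies in $D_m$.

If $m\notin M'$, then $D_m=0$. If $m\in M'$, let $v$ be the place below $u_{m,\delta}$, and replace $z'_v$ by the integral lift of $(\lambda,\mu)$ attached to $u'_{m,\delta}$. This adds $\Fr_{u'_{m,\delta}}-\Fr_{u_{m,\delta}}=-\delta$ to $\rho_m(z'_m)$ and leaves the other $\rho_{m'}(z'_{m'})$ unchanged. After these replacements, $z'\in\fV\cap W_c(\A_k)^B$ by \eqref{eq:artin}.
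\end{proof}

\section{Applications}\label{sec:appl}

Let $f$ be as in Question~\ref{q}, with generic fibre $X_\eta$. As in \cite{HWW}, we use two known consequences of rational connectedness. First, every fibre has a component of multiplicity $1$ \cite{GHS}, and so becomes split over a finite extension. Second, $\Br(X_\eta)/\Br(k(t))$ is finite and Harari's specialisation theorem holds \cite{H94,H97}, \cite[Proposition~4.1]{HW}. It says that if $U\subseteq\P^1_k$ is a dense open subset and $A\subseteq\Br(f^{-1}(U))$ surjects onto this quotient, then $A$ surjects onto $\Br(X_c)/\Br(k)$ for all rational points $c$ of a Hilbert subset of $U$.

\begin{proof}[Proof of Theorems~\ref{th:rank} and~\ref{th:schinzel}]
Choose such a pair $(U,A)$, with $A$ finite and all fibres over $U$ split. Change coordinates so that $\infty\in U$, and put $M=\P^1_k\setminus U$. Let $H$ be the intersection of the Hilbert subset just mentioned with that of Question~\ref{q}.

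For $m\in M$, put $L_m=k(m)$ if $X_m$ is split. Otherwise let $L_m$ be a finite extension over which $X_m$ becomes split, of the type prescribed in the theorem whenever there is one. A geometrically integral open subset of $X_m\otimes_{k(m)}L_m$ determines a component $Y_m$ of multiplicity $1$ and an embedding $L^0_m\subseteq L_m$. Let $E_m$ be the extension of $k(Y_m)$ cut out by the residues of $A$. Then $K^0_m/L^0_m$ is abelian, and we take for $K_m$ a compositum of $K^0_m$ and $L_m$ over $L^0_m$.

The set $M'$ is now the locus of non-split fibres. So Conjecture~$\Fp$ holds for all $(b_m)$, by Corollary~\ref{cor:rank} or Proposition~\ref{prop:schinzel}. By Theorem~\ref{th:main}, any open set that meets $X(\A_k)^{\Br(X)}$ meets $X_c(\A_k)^A=X_c(\A_k)^{\Br(X_c)}$ for some $c\in U(k)\cap H$. It therefore contains a point of $X_c(k)$.
\end{proof}

\begin{thebibliography}{CTSSD98}

\bibitem[CX18]{CX} Y. Cao and F. Xu, \emph{Strong approximation with Brauer--Manin obstruction for toric varieties}, Ann. Inst. Fourier \textbf{68} (2018).

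\bibitem[CT03]{CT} J.-L. Colliot-Th\'el\`ene, \emph{Points rationnels sur les fibrations}, Higher dimensional varieties and rational points (Budapest, 2001), Springer, 2003.

\bibitem[CTS00]{CTS00} J.-L. Colliot-Th\'el\`ene and A. N. Skorobogatov, \emph{Descent on fibrations over $\P^1_k$ revisited}, Math. Proc. Cambridge Philos. Soc. \textbf{128} (2000).

\bibitem[CTS21]{CTS21} J.-L. Colliot-Th\'el\`ene and A. N. Skorobogatov, \emph{The Brauer--Grothendieck group}, Springer, 2021.

\bibitem[CTSSD98]{CTSSD} J.-L. Colliot-Th\'el\`ene, A. N. Skorobogatov and P. Swinnerton-Dyer, \emph{Rational points and zero-cycles on fibred varieties: Schinzel's hypothesis and Salberger's device}, J. reine angew. Math. \textbf{495} (1998).

\bibitem[CTSD94]{CTSD} J.-L. Colliot-Th\'el\`ene and P. Swinnerton-Dyer, \emph{Hasse principle and weak approximation for pencils of Severi--Brauer and similar varieties}, J. reine angew. Math. \textbf{453} (1994).

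\bibitem[GHS03]{GHS} T. Graber, J. Harris and J. Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. \textbf{16} (2003).

\bibitem[Har94]{H94} D. Harari, \emph{M\'ethode des fibrations et obstruction de Manin}, Duke Math. J. \textbf{75} (1994).

\bibitem[Har97]{H97} D. Harari, \emph{Fl\`eches de sp\'ecialisations en cohomologie \'etale et applications arithm\'etiques}, Bull. Soc. Math. France \textbf{125} (1997).

\bibitem[HWW22]{HWW} Y. Harpaz, D. Wei and O. Wittenberg, \emph{Rational points on fibrations with few non-split fibres}, J. reine angew. Math. \textbf{791} (2022); arXiv:2109.03547.

\bibitem[HW16]{HW} Y. Harpaz and O. Wittenberg, \emph{On the fibration method for zero-cycles and rational points}, Ann. of Math. \textbf{183} (2016).

\bibitem[LW54]{LW} S. Lang and A. Weil, \emph{Number of points of varieties in finite fields}, Amer. J. Math. \textbf{76} (1954).

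\bibitem[Ser08]{Se} J.-P. Serre, \emph{Topics in Galois theory}, second edition, A K Peters, 2008.

\bibitem[Sko96]{Sk} A. N. Skorobogatov, \emph{Descent on fibrations over the projective line}, Amer. J. Math. \textbf{118} (1996).

\bibitem[Wei19]{Wei19} D. Wei, \emph{On the fibration method for rational points}, arXiv:1910.03647.

\bibitem[Wei21]{Wei21} D. Wei, \emph{Strong approximation for a toric variety}, Acta Math. Sin. (Engl. Ser.) \textbf{37} (2021).

\bibitem[Zha26]{Zh} C. Zhang, \emph{Arithmetic purity of strong approximation for certain del Pezzo varieties}, arXiv:2612.19883.

\end{thebibliography}

\end{document}
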